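\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\hd}[1]{\par\medskip\noindent{\bf #1}}
\newcommand{\sq}{\hfill$\square$\par\medskip}

\begin{document}

\begin{center}
{\large\bf Modified wave operators without loss of regularity\\[2mm]
below the scaling weight for long range Hartree equations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the local Cauchy problem with infinite initial time for the Hartree equation with potential $|x|^{-\gamma}$, $0<\gamma<1$, in dimension $n\ge3$. For $1/3<\gamma<1/2$, Ginibre and Velo solved it without loss of regularity for asymptotic states with a weight of order $\rho>2-5\gamma/2$, the scaling value being $1-\gamma/2$. We go half a derivative below the scaling value. For all $\gamma\le1/2$ it suffices that the Fourier transform of the asymptotic state be in $L^2$ and have more than $(1-\gamma)/2$ derivatives in $L^{2n/(n-1)}$. No weight of order $0\le\rho<n/2$ is then lost. This condition is optimal in the scale of Besov spaces, within the class of solutions considered. For repulsive potentials and $\gamma<1/2$ we also show that a weight slightly below the scaling value is by itself insufficient, whatever the phase.
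\end{abstract}

\noindent MSC: Primary 35P25. Secondary 35B40, 35Q55.\\
Key words: Long range scattering, modified wave operators, Hartree equation, rough asymptotic states.

\section{Introduction}

This paper deals with the modified wave operators for the Hartree equation
\[ i\partial_tu=-\tfrac12\Delta u+g(u)u,\qquad g(u)=G|u|^2,\qquad Gh=\kappa|x|^{-\gamma}\star h \tag{1.1} \]
in $\R^{n+1}$, with $n\ge3$, $\kappa\in\R$ and $0<\gamma<1$. The central step of their construction is to find, for large times, a solution whose behaviour at infinity is prescribed by an asymptotic state $u_0$. One says that no regularity is lost if the solution lies, and the convergence holds, in the same weighted space $FH^\rho=\{u:\langle x\rangle^\rho u\in L^2\}$ as $u_0$. Here $F$ is the Fourier transform. The scaling critical weight is $\rho=1-\gamma/2$.

Ginibre and Velo \cite{GV0} treated all $0<\gamma\le1$, with a loss which grows as $\gamma$ decreases. Nakanishi \cite{N} removed the loss for $1/2<\gamma\le1$ and $\rho>1-\gamma/2$, and another proof for $1/2<\gamma<1$ was given in \cite{GV1}. The work closest to ours is \cite{GV2}, where the problem is solved without loss for $n\ge2$, $1/3<\gamma<1/2$ and $2-5\gamma/2<\rho<n/2$. For the converse problem, Huang and Xie \cite{HX} recently proved modified scattering for $n=3$, $\gamma\le1/2$ and small initial data with a weight of order at least $[1/\gamma]+2$. All these results lie above the scaling weight. Our purpose is to go below it, and to find how far one can go.

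We use the parametrization of \cite{GV1,GV2}. Let $U(t)=\exp(it\Delta/2)$ and $\widetilde w(t)=U(-t)w(t)$. The pseudoconformal inversion $w\mapsto w_c$ is the involution given by
\[ w(t,x)=(it)^{-n/2}e^{ix^2/2t}\,\overline{w_c}(1/t,x/t),\quad\text{that is,}\quad \widetilde w(t)=\overline{F\widetilde w_c(1/t)}. \tag{1.2} \]
It sends infinite time to time zero and (1.1) to
\[ i\partial_tu_c=-\tfrac12\Delta u_c+t^{\gamma-2}g(u_c)u_c. \tag{1.3} \]
We put $u_c=e^{-i\varphi}v$ with $\varphi$ real, $s=\nabla\varphi$ and $V=\partial_t\varphi-|s|^2/2$. The problem becomes
\[ i\partial_tv=(H_s+f(v))v,\qquad v(0)=v_0\equiv\overline{Fu_0}, \tag{1.4} \]
where
\[ H_s=-\tfrac12\Delta+is\cdot\nabla+\tfrac i2(\nabla\cdot s),\qquad f(v)=t^{\gamma-2}g(v)-V. \tag{1.5} \]
Fix a smooth function $0\le\chi\le1$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Let $\omega=(-\Delta)^{1/2}$, $\chi_L=\chi(t^{1/2}\omega)$ and $\chi_S=1-\chi_L$. Our phase is defined by
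\[ \begin{cases}\partial_t\varphi=t^{\gamma-2}\chi_LG\mu+|s|^2/2,&\varphi(T_0)=0,\\ \partial_t\mu=\nabla\cdot(s\mu),&\mu(0)=|v_0|^2.\end{cases} \tag{1.6} \]
The phase of \cite{GV2} is an iterative approximation to the solution of this system. We solve the system exactly.

Let $B=\dot B^{n/2}_{2,1}\subset L^\infty$. We call a phase $\varphi\in\Cc^1((0,T],\Cc_b^\infty)$ \emph{admissible} if
\[ \int_0^T\big(\|s\|_\infty+\|\nabla s\|_B+t\|\nabla^2V\|_\infty\big)\,dt<\infty. \]
We call a solution $v\in\Cc([0,T],L^2)$ of (1.4) \emph{regular} if $f(v)$ belongs to the space $Y\subset L^1((0,T),B)$ with norm
\[ \|f\|_Y=\sum_{j\ge0}\tau_j^{1/2}\,\|f;L^2((\tau_j/2,\tau_j),B)\|,\qquad\tau_j=2^{-j}T. \tag{1.7} \]
This expresses that the part of the potential not absorbed by the phase is of short range. Our main result is the following.

\hd{Proposition 1.1.} {\it Let $n\ge3$, $0<\gamma<1$,
\[ r=2n/(n-1),\qquad\beta>\tfrac12\max(1-\gamma,\gamma). \]
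Let $v_0=\overline{Fu_0}\in L^2\cap B^\beta_{r,\infty}$, with norm $a$ in that space. Let $\varphi$ be the admissible phase, depending only on $|v_0|$, obtained from (1.6) in Lemma 2.4.

(1) There exist $T=T(a)>0$ and a unique regular solution $v$ of (1.4) on $[0,T]$. Let $u$ be the corresponding solution of (1.1) on $[1/T,\infty)$.

(2) Let $0\le\rho<n/2$ and $u_0\in FH^\rho$. Then
\[ \widetilde v_c\in\Cc([1/T,\infty),FH^\rho),\qquad\widetilde v_c(t)\to u_0\ \text{ in }FH^\rho\text{ as }t\to\infty. \tag{1.8} \]
Moreover $\widetilde u\in\Cc([1/T,\infty),FH^\rho)$ and
\[ \|\widetilde u(t);FH^\rho\|\le C(1+a^2t^{1-\gamma})^\rho\,\|u_0;FH^\rho\|. \tag{1.9} \]

(3) If in addition $\rho>1-\gamma/2$, then $u$ is unique among all solutions satisfying (1.8).}
\medskip

Let $\gamma\le1/2$. Since $H^\rho\subset B^{\rho-1/2}_{r,\infty}$, the assumption holds for every $u_0\in FH^\rho$ with $\rho>1-\gamma/2$. For $n\ge3$ the proposition therefore contains the result of \cite{GV2}, up to the choice of the phase. Its main interest is that it applies below the scaling weight, for instance in the following cases:
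\begin{itemize}
\item $Fu_0\in H^\rho\cap\Cc^\rho$ (the H\"older space) with $\rho>(1-\gamma)/2$;
\item $Fu_0\in H^\rho\cap L^\infty$ with $\rho>n(1-\gamma)/(2n-2)$, since interpolation gives $\beta=\rho(n-1)/n$;
\item $Fu_0$ is the characteristic function of a ball and $\gamma>1/n$, since then $\beta=1/r$.
\end{itemize}
For $n=3$ and $\gamma=2/5$, the condition of \cite{GV2} is $\rho>1$ and the scaling weight is $4/5$. The first two cases require $\rho>3/10$ and $\rho>9/20$ respectively.

Neither the number of derivatives nor the scaling of the assumption can be improved.

\hd{Proposition 1.2.} {\it Let $n\ge3$, $0<\gamma<1$ and $\kappa\ne0$.

(1) There exists $v_0\in\Cc^{(1-\gamma)/2}$ with $|v_0|\in\Cc_0^\infty$ such that for no admissible phase and no $T>0$ does (1.4) have regular solutions for both initial data $v_0$ and $|v_0|$.

(2) Let $v_0=\chi(|x|)|x|^{1-\gamma/2-n/2}$. Then (1.4) has no regular solution for any admissible phase and any $T>0$.}
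\medskip

Together these results settle the question in the Besov scale for $\gamma\le1/2$ and $\kappa\neq0$. Let $2\le p\le\infty$ and $\beta>0$. \emph{Regular solutions, with an admissible phase depending only on $|v_0|$, exist for all $v_0\in B^\beta_{2,\infty}\cap B^\beta_{p,\infty}$ if and only if}
\[ \beta>\max\Big\{\frac{1-\gamma}2,\ 1-\frac\gamma2-n\Big(\frac12-\frac1p\Big)\Big\}. \tag{1.10} \]
Indeed, under (1.10), Proposition 1.1 applies by Sobolev embedding if $p\le r$ and by interpolation if $p\ge r$. When (1.10) fails, the space contains the data of one of the two parts of Proposition 1.2.

One may still ask whether, below the scaling weight, the sole assumption $u_0\in FH^\rho$ could suffice with some other phase or some other class of solutions. The next result answers this in the negative, with no restriction on either.

\hd{Proposition 1.3.} {\it Let $n\ge3$, $\kappa>0$, $0<\gamma<1/2$ and $(1+\gamma)/2<\rho<1-\gamma/2$. For all $v_0$ in a residual subset of $H^\rho$, there exist no $T>0$, solution $u_c\in\Cc((0,T],H^\rho)$ of (1.3) and real function $\varphi$ such that $e^{i\varphi(t)}u_c(t)\to v_0$ in $H^\rho$ as $t\to0$.}
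\medskip

Some questions remain open. We do not treat $n=2$. For $\gamma>1/2$ we do not claim that the condition $\beta>\gamma/2$ is optimal. For $\rho\le1-\gamma/2$ uniqueness is proved only among regular solutions.

We prove Proposition 1.1 by a fixed point argument on the potential $f$. The difficulty is that the evolution does not preserve $L^r$, so that the high frequencies of $v_0$ may focus at positive times. We show that they do so only for a short time (Lemma 3.2). For this we divide the two particle wave function by the relative position, and apply to the quotient an interaction Morawetz estimate of the type introduced in \cite{CKSTT} (see also \cite{PV}). We then compare $|v|^2$ with $\mu$. The use of the local conservation of mass for that purpose is due to Nakanishi \cite{N}. At our regularity the current is not defined, and we apply the conservation law only to a part of the solution, chosen according to the time and the scale of observation.

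Section 2 contains notation, preliminary estimates and the construction of the phase. Section 3 is devoted to the linear equation with a given $f$. Proposition 1.1 is proved in Section 4, and Propositions 1.2 and 1.3 in Section 5.

\section{Notation and preliminary estimates}

We write $\|\cdot\|_p$ for the $L^p$ norm and $\|\cdot\|=\|\cdot\|_2$. The letters $k,l$ run over $2^{\mathbb Z}$, and $K,M,N$ over the dyadic numbers $\ge1$. We set
\[ \dot P_k=\chi(\omega/k)-\chi(2\omega/k),\qquad P_{\le K}=\chi(\omega/K), \]
$P_1=P_{\le1}$, and $P_N=\dot P_N$ for $N\ge2$. We also set
\[ |h|_k=k^{-n/2}\|\dot P_kh\|,\qquad\|b\|_B=\sum_kk^{n/2}\|\dot P_kb\|. \]
Then $|h|_k\lesssim\|h\|_1$. Since $G$ is a multiple of $\omega^{\gamma-n}$,
\[ \|Gh\|_B\lesssim\sum_kk^\gamma|h|_k. \tag{2.1} \]
In Sections 2--4, $v_0$ is as in Proposition 1.1, so that $\|P_Mv_0\|_r\lesssim aM^{-\beta}$. We fix $\alpha$ and $\eta$ with
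\[ \tfrac12\max(1-\gamma,\gamma)<\alpha<\min(\beta,\tfrac12),\qquad\eta=\alpha-\tfrac12(1-\gamma). \]
In particular $1/4<\alpha<1/2$ and $0<\eta<1/2$. Unless otherwise stated, the implicit constants in these sections do not depend on $v_0$.

The first lemma is standard; see \cite[Chapter 2]{BCD}, in particular Lemma 2.100 and the remarks following it.

\hd{Lemma 2.1.} {\it Let $X=\dot B^\sigma_{2,q}$ be either $B$, or $\dot H^\sigma$ with $|\sigma|<n/2$. Then
\[ \|Fb\|_1+\|\nabla b\|_n\lesssim\|b\|_B,\qquad\|bh\|_X\lesssim\|b\|_B\|h\|_X, \tag{2.2} \]
\[ \Big(\sum_kk^{q\sigma}\|[\dot P_k,s\cdot\nabla]h\|^q\Big)^{1/q}\lesssim\|\nabla s\|_B\|h\|_X. \tag{2.3} \]
If $\sigma_1,\sigma_2<n/2$ and $\sigma_1+\sigma_2>0$, then}
\[ \|\omega^{\sigma_1+\sigma_2-n/2}(h_1h_2)\|\lesssim\|\omega^{\sigma_1}h_1\|\,\|\omega^{\sigma_2}h_2\|. \tag{2.4} \]

\hd{Lemma 2.2.} {\it Let $X$ be as above and $c\in\R$. Let $s\in L^1_tL^\infty$ be a real vector field and $b$ a matrix valued function, with $\int(\|\nabla s\|_B+\|b\|_B)dt\le C_0$. Then the solutions of
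\[ \partial_th=ic\Delta h+s\cdot\nabla h+bh+q \]
satisfy $\|h(t)\|_X\lesssim\|h(t')\|_X+|\int_{t'}^t\|q\|_X|$, with a constant depending on $C_0$. In particular the propagator $\T$ of the homogeneous equation satisfies}
\[ |\T(t,t')\dot P_lh|_k\lesssim(l/k)^\sigma|h|_l\qquad\text{\it for each }0<\sigma<n. \tag{2.5} \]

\hd{Proof.} Apply the $L^2$ energy estimate to $\dot P_kh$, sum with the help of (2.2) and (2.3), and use Gronwall's lemma. For (2.5) take $X=\dot H^{\sigma-n/2}$. \sq

Using (2.5) with two neighbouring exponents, one sees that $\T$ preserves, up to a constant, any bound of the form $\sup_kk^\sigma|h|_k\le C$ with $0<\sigma<n$.

We next introduce local norms. For $p\ge2$ and $\lambda>0$ let
\[ \|h\|_{p,\lambda}=\Big(\sum_Q\|h\|_{L^2(Q)}^p\Big)^{1/p}, \]
where $Q$ runs over a grid of cubes of side $\lambda$. This norm decreases with $p$ and is at most $\|h\|$. It is translation invariant up to a constant, so that convolution with an integrable kernel is bounded for it. By H\"older's inequality, for $\lambda\le\lambda'$,
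\[ \|h\|_{p,\lambda}\lesssim\|h\|_{p,\lambda'}\lesssim(\lambda'/\lambda)^{n/2-n/p}\|h\|_{p,\lambda},\qquad\|h\|_{p,\lambda}\le\lambda^{n/2-n/p}\|h\|_p. \tag{2.6} \]
Note that $n/2-n/r=1/2$. If $Fh$ is supported in $|\xi|\lesssim N$, the local Bernstein inequality gives, for cubes of side $1/N$ and $q\ge p$,
\[ \Big(\sum_Q\|h\|^p_{L^\infty(Q)}\Big)^{1/p}\lesssim N^{n/2}\|h\|_{p,1/N},\qquad\|h\|_q\lesssim N^{n/2-n/q}\|h\|_{p,1/N}. \tag{2.7} \]

Given $\tau>0$, we write $\Av_q(y)=(\tau^{-1}\int_0^\tau y(t)^qdt)^{1/q}$ and $L_N=N^{-1}+N\tau$. For a function of space and time we define
\[ [h]_N=\sup_{0\le t\le\tau}\frac{\|h(t)\|_{r,L_N}}{L_N^{1/2}}+\sup_{\lambda\ge1/N}\frac{\Av_4\|h\|_{4,\lambda}}{(\lambda(\lambda+N\tau))^{1/4}}. \]
Both denominators are at least $(N^{-2}+\tau)^{1/4}$, so that
\[ [h]_N\le2(N^{-2}+\tau)^{-1/4}\sup_{t\le\tau}\|h(t)\|. \tag{2.8} \]
For time independent functions we also allow $\tau=0$. In that case $[h]_N\lesssim\|h\|_r$ by (2.6), since $r\le4$.

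\hd{Lemma 2.3.} {\it Let $h,h'\in\Cc([0,\tau],L^2)$ satisfy $[P_Nh]_N\le b_N$ and $[P_Nh']_N\le b'_N$ for all $N$. Then}
\begin{align*}
\Av_2|hh'|_k\lesssim{}&\sum_{N\sim N'\gtrsim k}b_Nb'_{N'}\,k^{-1}(1+kN\tau)^{1/2}\\
&+\sum_{N\ll N'\sim k}(N/k)^{1/2}(b_Nb'_{N'}+b'_Nb_{N'})(k^{-2}+\tau)^{1/2}. \tag{2.9}
\end{align*}

\hd{Proof.} Let $h_1=P_Nh$ and $h_2=P_{N'}h'$. By symmetry we may take $N\le N'$. The kernel of $\dot P_k$ decays rapidly at scale $1/k$, so that
\[ |h_1h_2|_k\lesssim\|h_1\|_{4,1/k}\|h_2\|_{4,1/k}. \]
This accounts for the terms with $N\sim N'$. If $N\ll N'$, only $N'\sim k$ contributes, and there are two cases.

If $N^2\tau\ge1$, we estimate both factors in $L^4$ by (2.7) and obtain
\[ \Av_2|h_1h_2|_k\lesssim(N/k)^{n/4}\tau^{1/2}b_Nb'_{N'}. \]
If $N^2\tau\le1$, then $L_N\sim1/N$. We apply H\"older's inequality to the sum over cubes of side $1/N$, with exponents $2n$ and $r$. By (2.6) and (2.7),
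\[ \|h_1h_2\|\lesssim N^{n/2}\|h_1\|_{r,1/N}\|h_2\|_{r,1/N}\lesssim N^{(n-1)/2}(N^{-1}+k\tau)^{1/2}b_Nb'_{N'}. \]
Hence $|h_1h_2|_k\lesssim(N/k)^{n/2-1}(k^{-2}+\tau)^{1/2}b_Nb'_{N'}$. In both cases the exponent of $N/k$ is at least $1/2$, since $n\ge3$. \sq

With $\tau=0$, Lemma 2.3 shows that $\mu_0=|v_0|^2$ satisfies
\[ R_0\equiv\|\mu_0\|_1+\sup_kk^{1+2\alpha}|\mu_0|_k\lesssim a^2. \]
This is all that is needed to construct the phase.

\hd{Lemma 2.4.} {\it There is $T_0\in(0,1]$, a nonincreasing function of $R_0$, such that (1.6) has a solution on $(0,T_0]$, determined by $\mu_0$, with
\[ |\mu(t)|_k\lesssim R_0\min(1,k^{-1-2\alpha}),\qquad\|s(t)\|_B\lesssim R_0t^{\gamma-1}, \tag{2.10} \]
\[ \|\nabla s(t)\|_B+t\|\nabla^2V(t)\|_\infty\le e(t)\equiv t^{-1}(t/T_0)^\eta. \tag{2.11} \]
In particular $\varphi$ is admissible.}

\hd{Proof.} Fix $\theta$ with $(1-\gamma)/2<\theta<\alpha$. Let $\mathcal K$ be the closed set of real $\mu\in\Cc([0,T_0],\dot H^{\theta-n/2})$ such that $|\mu(t)|_k\le R\min(1,k^{-1-2\alpha})$ for all $t$ and $k$. For $\mu\in\mathcal K$ let $V=t^{\gamma-2}\chi_LG\mu$. Then $V\in\Cc((0,T_0],\Cc_b^\infty)$, and by (2.1) and $\gamma<2\alpha<1$,
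\[ \|V\|_B+\|\nabla V\|_B\lesssim Rt^{\gamma-2},\qquad\|\nabla^2V\|_B\lesssim Rt^{\eta-2}. \]
The Hamilton--Jacobi equation in (1.6) has a smooth solution, which continues backward from $T_0$ as long as $\nabla s$ stays bounded. It satisfies
\[ \partial_ts=s\cdot\nabla s+\nabla V,\qquad\partial_t\nabla s=s\cdot\nabla(\nabla s)+(\nabla s)^2+\nabla^2V. \]
As long as $\|\nabla s\|_B\le e$, Lemma 2.2 gives $\|s\|_B\lesssim Rt^{\gamma-1}$ and $\|\nabla s\|_B\lesssim Rt^{\eta-1}$. If $RT_0^\eta$ is small, the solution therefore exists on $(0,T_0]$ and satisfies (2.11).

Let $\mu'$ solve $\partial_t\mu'=\nabla\cdot(s\mu')$ with $\mu'(0)=\mu_0$. By the conservation of the $L^1$ norm and by (2.5), $\mu'\in\mathcal K$ if $R=CR_0$ with $C$ large enough.

Now take two elements of $\mathcal K$ at distance $d$, and denote differences by $\delta$. With $\eta'=\theta-(1-\gamma)/2>0$, the cut-off gives $\|\omega^{n/2-\theta}\nabla\delta V\|\lesssim t^{\eta'-2}d$. Lemma 2.2, applied to
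\[ \partial_t\delta s=s_1\cdot\nabla\delta s+\delta s\cdot\nabla s_2+\nabla\delta V, \]
gives $\|\omega^{n/2-\theta}\delta s\|\lesssim t^{\eta'-1}d$. By (2.4), the source term in the equation for $\delta\mu'$ satisfies
\[ \|\omega^{\theta-n/2}\nabla\cdot(\mu_2'\delta s)\|\lesssim\|\omega^{n/2-\theta}\delta s\|\,\|\omega^{1+2\theta-n/2}\mu'_2\|\lesssim Rt^{\eta'-1}d. \]
Thus $\mu\mapsto\mu'$ is a contraction of $\mathcal K$ if $RT_0^{\eta'}$ is small. \sq

\section{The linearized Cauchy problem for $v$}

In this section we study the equation
\[ i\partial_tv=(H_s+f)v \tag{3.1} \]
for a given $f$. We allow $f$ to be complex, which will yield the difference estimates of Section 4 by analyticity.

\hd{Proposition 3.1.} {\it Let $\varphi$ be any admissible phase and let $f\in L^1((0,T),B)$. For $h\in L^2$ and $0\le t'<T$, the equation (3.1) has a unique solution $\U_f(\cdot,t')h\in\Cc([t',T],L^2)$ equal to $h$ at time $t'$. The operators $\U_f(t,t')$ are uniformly bounded on $\dot H^\sigma$ for $|\sigma|<n/2$, and are isometric on $L^2$ if $f$ is real. If $h\in H^\rho$ with $0\le\rho<n/2$, the solution belongs to $\Cc([t',T],H^\rho)$.}

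\hd{Proof.} At positive times, multiplication by $e^{-i\varphi}$ turns (3.1) into the Schr\"odinger equation with potential $V+f\in L^1_{loc}L^\infty$. This gives existence and uniqueness there. The uniform bounds follow from Lemma 2.2. For $h\in H^2$,
\[ \|\U_f(t,t')h-h\|\lesssim\int_{t'}^t\|(H_s+f)h\|, \]
and the integrand is integrable at zero. Hence $\U_f(t,t')$ has a strong limit $\U_f(t,0)$ as $t'\to0$, which tends strongly to the identity as $t\to0$. Uniqueness from time zero follows by letting $t'\to0$ in $v(t)=\U_f(t,t')v(t')$. Continuity in $H^\rho$ follows by interpolation when $h$ is smooth, and then by density. \sq

For $v=\U_f(\cdot,0)h$ we write $v^*=\overline{\U_{\bar f}(\cdot,0)h}$. This function depends holomorphically on $f$ and equals $\bar v$ for real $f$. For $h\in H^1$ we have the conservation law
\[ \partial_t(v^*v)=\nabla\cdot(s\,v^*v-j),\qquad j=(v^*\nabla v-v\nabla v^*)/2i. \tag{3.2} \]

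In the rest of this section, $\varphi$ is the phase of Lemma 2.4, $T\le T_0$, $\|f\|_Y\le1$, and $\tau$ is one of the times $\tau_j$. We use freely that $te(t)\le1$ and that $\int_0^Te+\|\nabla s\|_Y\lesssim1$. The main estimate is the following.

\hd{Proposition 3.2.} {\it For all $M$ and $N$,}
\[ [P_N\,\U_f(\cdot,0)P_Mv_0]_N\lesssim aN^{-\alpha}\min\big(N/M,(M/N)^{1/2}\big). \tag{3.3} \]

As is usual for equations with rough coefficients, we first truncate the coefficients in frequency. Fix $M$ and a small $\varepsilon>0$. We write $y\lessapprox y'$ for $y\le C_\varepsilon M^{C\varepsilon}y'$ with $C$ independent of $\varepsilon$. Let
\[ \Lambda=M^{1-\varepsilon},\qquad S=\chi(\omega/\Lambda),\qquad\varphi^\flat=S\varphi,\quad s^\flat=Ss,\quad f^\flat=Sf. \]
The potential associated with $\varphi^\flat$ is
\[ V^\flat=SV+\tfrac12(S|s|^2-|Ss|^2). \]
If $S(y)$ denotes the kernel of $S$, then
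\[ S|s|^2-|Ss|^2=\tfrac12\iint S(y)S(y')\,|s(x-y)-s(x-y')|^2\,dy\,dy'. \]
This function is $O(\Lambda^{-2}e^2)$ and has frequencies at most $4\Lambda$. By (2.11) and Bernstein's inequality we obtain, for all integers $m\ge0$,
\[ \|\nabla^{m+1}s^\flat\|_\infty+t\|\nabla^{m+2}V^\flat\|_\infty\lesssim\Lambda^me,\qquad\|\nabla^mf^\flat\|_\infty\lesssim\Lambda^m\|f\|_B. \tag{3.4} \]
Let $w$ be the solution of
\[ i\partial_tw=(H_{s^\flat}+f^\flat)w,\qquad w(0)=h\equiv P_Mv_0. \]
We say that $N$ is \emph{close} to $M$ if $M^{1-\varepsilon}\le N\le M^{1+\varepsilon}$, and we denote by $\widetilde P$ the sum of the corresponding $P_N$.

\hd{Lemma 3.1.} {\it (1) If $N$ is not close to $M$, then $\|P_Nw(t)\|\le C_{m,\varepsilon}\,a(MN)^{-m}$ for every $m$.

(2) For $t\le\tau$ one has $\|w(t)\|_{r,L_M}\lessapprox aM^{-\beta}L_M^{1/2}$.}

\hd{Proof.} \underline{Part (1)}. By (3.4) and the energy estimate for derivatives, the propagator is uniformly bounded for the norms $\|\langle\omega/\Lambda\rangle^m\cdot\|$ with $m\in\mathbb N$. By duality the same holds for negative integers $m$. Hence $\|\langle\omega/\Lambda\rangle^mw\|\lesssim aM^{m\varepsilon}$ for all $m\in\mathbb Z$, which implies the claim.

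\underline{Part (2)}. Let $\lambda=M^\varepsilon L_M$, and let $X(t,y)$ be the flow of $-s^\flat$ with $X(0,y)=y$. It is uniformly bi-Lipschitz in $y$. Set
\[ \psi_y(t,x)=\langle(x-X(t,y))/\lambda\rangle^{-2n},\qquad m_y(t)=\int\psi_y|w|^2dx. \]
The norm of $m_y(t)$ in $L^{r/2}(\lambda^{-n}dy)$ is equivalent to $\|w(t)\|^2_{r,\lambda}$. We have $|(\partial_t-s^\flat\cdot\nabla)\psi_y|\lesssim e\psi_y$ and
\[ \partial_t|w|^2=\nabla\cdot(s^\flat|w|^2-\im\bar w\nabla w)+2(\im f^\flat)|w|^2. \]
Therefore
\[ \partial_tm_y\lesssim(e+\|f\|_B)m_y+\lambda^{-1}\int\psi_y|w||\nabla w|. \]
The kernel of $\nabla\widetilde P$ has $L^1$ norm $O(M^{1+\varepsilon})$, even with the weight $\langle x/\lambda\rangle^n$, since $\lambda\Lambda\ge1$. Hence $\int\psi_y|\nabla\widetilde Pw|^2\lesssim M^{2+2\varepsilon}m_y$. As $M^{1+\varepsilon}/\lambda\le1/\tau$, we get
\[ \partial_tm_y\lesssim(e+\|f\|_B+\tau^{-1})m_y+\tau^{-1}\int\psi_y|\nabla(1-\widetilde P)w|^2. \]
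We apply Gronwall's lemma on $[0,\tau]$ and take the norm in $y$. This gives
\[ \|w(t)\|_{r,\lambda}\lesssim\|h\|_{r,\lambda}+\sup_{t'}\|\nabla(1-\widetilde P)w(t')\|, \]
and we conclude by (2.6) and Part (1). \sq

The next lemma limits the time during which $w$ can be concentrated at scales smaller than $L_M$.

\hd{Lemma 3.2.} {\it For $\lambda\ge1/M$,}
\[ \Av_4\|w\|_{4,\lambda}\lesssim(\lambda(\lambda+M\tau))^{1/4}\|h\|_r. \tag{3.5} \]

\hd{Proof.} By density we may assume that $h$ is a Schwartz function with frequencies at most $4M$.

\underline{Step 1: elimination of $f^\flat$}. We use the classical expansion for potentials which are Fourier transforms of measures \cite{AH}. By (2.2),
\[ f^\flat(t,x)=\int_{|\xi|\le2\Lambda}e^{i\xi\cdot x}\phi(t,\xi)\,d\xi,\qquad\iint|\phi|\,d\xi\,dt\lesssim1. \]
The term of order $J$ in the Dyson series of $w$ is therefore an integral, against a measure of total variation at most $C^J/J!$, of functions $1_{t>t_J}u(t)$ of the following kind. One has $u(0)=h$, and $u$ solves $i\partial_tu=H_{s^\flat}u$ except at times $0<t_1<\dots<t_J$. At these times $u$ is multiplied by $e^{i\xi_1\cdot x},\dots,e^{i\xi_J\cdot x}$, with all $|\xi_m|\le2\Lambda$.

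Let $\Psi(t,x,x')=u(t,x)u(t,x')$, $z=x-x'$ and $\Omega=\{|z|\le\sqrt n\lambda\}$. Then $\|u\|_{4,\lambda}^4\le\int_\Omega|\Psi|^2$. By Minkowski's inequality it suffices to prove
\[ \frac1\tau\int_0^\tau\!\!\int_\Omega|\Psi|^2\lesssim(1+J)\,\lambda(\lambda+M\tau)\,\mathcal N^2,\qquad\mathcal N=\|h\|_r^2. \tag{3.6} \]

\underline{Step 2: division by $z$}. Define
\[ \D=\partial_t+i(H_{s^\flat}\otimes1+1\otimes H_{s^\flat}),\qquad\pi=-2i\nabla_z-s^\flat(x)+s^\flat(x'), \]
where $\nabla_z=(\nabla_x-\nabla_{x'})/2$. We have $H_{s^\flat}=\frac12(-i\nabla-s^\flat)^2-\frac12|s^\flat|^2$, and $s^\flat$ is a gradient. It follows that
\[ [\D,z]=\pi,\qquad[\D,\pi]=-Az,\qquad A=\int_0^1\nabla^2V^\flat(t,x'+\theta z)\,d\theta. \]
By (3.4), $\|A\|_\infty+M^{-1}\|\nabla A\|_\infty\lesssim e/t$. Let the scalar $\Phi_0$ and the vectors $\Phi_1,\Phi_2$ solve
\[ \D\Phi_0=0,\qquad\D\Phi_1=A\Phi_2,\qquad\D\Phi_2=-\Phi_1, \]
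\[ \Phi_0(0)=\frac{M^{-2}\,\Psi(0)}{|z|^2+M^{-2}},\qquad\Phi_1(0)=\frac{z\,\Psi(0)}{|z|^2+M^{-2}},\qquad\Phi_2(0)=0. \]
At each time $t_m$ we multiply them, like $\Psi$, by $e^{i\xi_m\cdot(x+x')}$. Since $\Phi_2=O(t)$ and $e$ is integrable, this system is solved by iteration in the Schwartz class. The factors $e^{i\xi_m\cdot(x+x')}$ commute with $z$ and $\pi$. Hence
\[ \Psi=\Phi_0+z\cdot\Phi_1+\pi\cdot\Phi_2, \tag{3.7} \]
because both sides are annihilated by $\D$, agree at $t=0$ and have the same jumps.

For $n\ge3$, the Hardy--Littlewood--Sobolev inequality gives
\[ \||z|^{-1}h_1\otimes h_2\|\lesssim\|h_1\|_r\|h_2\|_r. \]
Together with $\|\nabla h\|_r\lesssim M\|h\|_r$, this yields
\[ M\|\Phi_0(0)\|+\|\Phi_1(0)\|+M^{-1}\|\nabla\Phi_1(0)\|\lesssim\mathcal N. \]
The propagator of $\D$ is unitary, and by (3.4) it is bounded for the norm $\|\cdot\|+M^{-1}\|\nabla\cdot\|$. Each jump increases $\|\nabla\Phi_i\|$ by at most $CM\|\Phi_i\|$. We use $\|\Phi_2(t)\|\le t\sup_{t'\le t}\|\Phi_1(t')\|$, its analogue for the gradients, and Gronwall's lemma. We obtain
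\[ \begin{gathered}M\|\Phi_0\|+\|\Phi_1\|+t^{-1}\|\Phi_2\|\lesssim\mathcal N,\\ \|\nabla\Phi_1\|+t^{-1}\|\nabla\Phi_2\|\lesssim(1+J)M\mathcal N.\end{gathered} \tag{3.8} \]

\underline{Step 3: Morawetz estimate for $\Phi_2$}. Let $d(z)=(\lambda^2+|z|^2)^{1/2}$. Then $|\nabla d|\le1$ and $\lambda^2d^{-3}\le\nabla^2d\le d^{-1}$. Moreover
\[ -\Delta^2d=(n-1)(n-3)d^{-3}+6(n-3)\lambda^2d^{-5}+15\lambda^4d^{-7}\ge0. \]
Consider
\[ I(t)=\im\int\overline{\Phi_2}\cdot(\nabla d\cdot\nabla_z)\Phi_2. \]
It has no jumps, and $|I|\lesssim(1+J)M\tau^2\mathcal N^2$ on $[0,\tau]$. Its derivative is the sum of three contributions.

The Laplacians contribute
\[ 2\int\nabla^2d\,(\nabla_z\overline{\Phi_2},\nabla_z\Phi_2)-\frac12\int(\Delta^2d)|\Phi_2|^2\ \gtrsim\ \lambda^{-1}\int_\Omega|\nabla_z\Phi_2|^2. \]
The transport terms contribute $\im\int\overline{\Phi_2}\cdot Z\Phi_2$, where $Z$ is the Lie bracket of the vector fields $\nabla d\cdot\nabla_z$ and $s^\flat(x)\cdot\nabla_x+s^\flat(x')\cdot\nabla_{x'}$. The coefficients of $Z$ are $O(e)$, because $|s^\flat(x)-s^\flat(x')|\lesssim e|z|$. This contribution is therefore $O(e\|\Phi_2\|\|\nabla\Phi_2\|)$. Finally the source term contributes $O(\|\Phi_1\|\|\nabla\Phi_2\|+\|\Phi_2\|\|\nabla\Phi_1\|)$. Integrating in time and using (3.8), we find
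\[ \int_0^\tau\!\!\int_\Omega|\nabla_z\Phi_2|^2\lesssim(1+J)\lambda M\tau^2\mathcal N^2. \tag{3.9} \]
On $\Omega$, (3.7) gives
\[ |\Psi|\lesssim|\Phi_0|+\lambda|\Phi_1|+\lambda e|\Phi_2|+|\nabla_z\Phi_2|. \]
Since $M^{-1}\le\lambda$ and $te\le1$, the estimate (3.6) follows from (3.8) and (3.9). \sq

\hd{Proof of Proposition 3.2.} Lemmas 3.1 and 3.2 give $[w]_M\lessapprox aM^{-\beta}$. By (2.6), $[P_Nw]_N\lessapprox aM^{-\beta}$ for $N$ close to $M$. For the other $N$ we use (2.8) and Lemma 3.1(1). Since $\alpha<\beta$, the function $w$ satisfies (3.3) if $\varepsilon$ is small.

It remains to estimate $q=\U_f(\cdot,0)h-w$. It solves (3.1) with zero initial data and with a source which is a sum of terms $bw_1$. Here $w_1$ is $w$ or a component of $M^{-1}\nabla w$, and $b$ is, up to a constant factor, a component of
\[ M(1-S)s,\qquad(1-S)\nabla\cdot s\qquad\text{or}\qquad(1-S)f. \]
Thus $b$ has frequencies at least $\Lambda$, and $\|b\|_Y\lessapprox1$. By (2.7),
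\[ \|\widetilde Pw_1\|_p\lessapprox M^{n/2-n/p}\|w\|_{4,1/M}\qquad(p=4,\infty). \]
By the embedding $L^{4/3}\subset\dot H^{-n/4}$,
\[ \|\omega^{-n/4}(bw_1)\|\lesssim\|b\|\,\|w_1\|_4\lessapprox M^{-n/2}\|b\|_B\|w_1\|_4. \]
Next, $(\dot P_kb)\widetilde Pw_1$ has frequencies $\lessapprox k$, and $1+\alpha<n/2$. Hence
\[ \|\omega^{1+\alpha}(b\widetilde Pw_1)\|\lessapprox\sum_kk^{1+\alpha}\|\dot P_kb\|\,\|\widetilde Pw_1\|_\infty\lessapprox M^{1+\alpha-n/2}\|b\|_B\|\widetilde Pw_1\|_\infty. \]
The part $(1-\widetilde P)w_1$ is controlled by Lemma 3.1(1) and (2.2). For $\sigma=-n/4$ and for $\sigma=1+\alpha$ we have thus shown
\[ \|\omega^\sigma(bw_1)\|\lessapprox M^\sigma\|b\|_B\big(\|w\|_{4,1/M}+aM^{-\beta-1/2}\big). \]
We integrate over each interval $(\tau_j/2,\tau_j)\subset(0,\tau)$, using the Schwarz inequality and (3.5) with $\lambda=1/M$ and with $\tau_j$ in place of $\tau$. By (1.7) and Proposition 3.1,
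\[ \sup_{t\le\tau}\|\omega^\sigma q(t)\|\lessapprox aM^{\sigma-\beta}(M^{-2}+\tau)^{1/4}. \]
For small $\varepsilon$, (2.8) now gives
\[ [P_Nq]_N\lesssim aM^{-\alpha}\begin{cases}(N/M)^{n/4}&\text{for }N\le M,\\ (M/N)^{\alpha+1/2}&\text{for }N\ge M.\end{cases} \]
This implies (3.3), because $n/4+\alpha\ge1$. \sq

We can now compare the density of the solution with $\mu$.

\hd{Proposition 3.3.} {\it Let $v=\U_f(\cdot,0)v_0$ and $\nu=v^*v-\mu$. Then}
\[ \Av_2|\nu|_k\lesssim a^2\begin{cases}k^{-1}(k\tau)^{2\alpha}&\text{for }k\le\tau^{-1/2},\\ k^{-2\alpha}\tau^{1/2}&\text{for }k\ge\tau^{-1/2}.\end{cases} \tag{3.10} \]

\hd{Proof.} For a dyadic $K$, let $v_1=\U_f(\cdot,0)P_{\le K}v_0$ and $v_2=v-v_1$. Summing (3.3) over $M$ gives
\[ \begin{gathered}{}[P_Nv_1]_N\lesssim aN^{-\alpha}\min(1,K/N)^{1/2},\\ [P_Nv_2]_N\lesssim aN^{-\alpha}\min(1,N/K),\end{gathered} \tag{3.11} \]
and in particular $[P_Nv]_N\lesssim aN^{-\alpha}$. The starred functions obey the same bounds. All the sums below converge because $1/4<\alpha<1/2$.

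For $k\ge\tau^{-1/2}$, we estimate $v^*v$ by (2.9) and $\mu$ by (2.10). This gives (3.10).

Now fix $k\le\tau^{-1/2}$ and choose $K\sim(k\tau)^{-1}$, so that $K\gtrsim k$. We have to bound $\Av_2|\nu|_k$ by $Ca^2K^{-2\alpha}k^{-1}$. Let $\T$ be the propagator of the continuity equation in (1.6). We write
\[ \nu=\nu_1+\nu_2-\T(t,0)\nu_2(0), \]
\[ \nu_1=v_1^*v_1-\T(t,0)|P_{\le K}v_0|^2,\qquad\nu_2=v_2^*v+v_1^*v_2. \]
By (2.9) and (3.11),
\[ \Av_2|\nu_2|_k\lesssim\frac{a^2}k\Big\{\sum_NN^{-2\alpha}\min(1,N/K)(1+N/K)^{1/2}+k^{-2\alpha}\frac kK\Big\}\lesssim\frac{a^2K^{-2\alpha}}k. \]
With $\tau=0$, (2.9) gives $|\nu_2(0)|_l\lesssim a^2K^{-2\alpha}l^{-1}$ for all $l$. This bound is preserved by $\T$.

For $\nu_1$ we use (3.2). Let $j$ be the current of $v_1$, and let $E$ solve
\[ \partial_tE=s\cdot\nabla E+(\nabla\cdot s)E-E\cdot\nabla s+j,\qquad E(0)=0. \tag{3.12} \]
Taking the divergence gives $\partial_t\nabla\cdot E=\nabla\cdot(s\,\nabla\cdot E+j)$. Hence $\nu_1=-\nabla\cdot E$.

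Let $\theta=2\alpha-1/2\in(0,1/2)$. We apply (2.9) to $j$, using (3.11) and $[\nabla P_Nv_1]_N\lesssim N[P_Nv_1]_N$. For every $l$,
\begin{align*}
a^{-2}\Av_2|j|_l&\lesssim\sum_NN^{1-2\alpha}\min(1,K/N)\big(l^{-1}+(N\tau/l)^{1/2}\big)\\
&\qquad+l^{1-2\alpha}\min(1,K/l)^{1/2}(l^{-1}+\tau^{1/2})\\
&\lesssim K^{1-2\alpha}\big(l^{-1}+(kl)^{-1/2}+\tau^{1/2}(K/l)^\theta\big)\\
&\lesssim K^{1-2\alpha}k^{-1}\big(k/l+(k/l)^\theta\big).
\end{align*}
In the last line we used $\tau^{1/2}\sim k^{-1}(k/K)^{1/2}\lesssim k^{-1}(k/K)^\theta$. We now apply (2.5) to the equation (3.12), with $\sigma=2$ for $l\le k$ and $\sigma=\theta/2$ for $l>k$. For $t\le\tau$ this gives
\[ |\nu_1(t)|_k\lesssim k|E(t)|_k\lesssim a^2\tau K^{1-2\alpha}\sim a^2K^{-2\alpha}k^{-1}, \]
as required. \sq

\section{The nonlinear Cauchy problem at time zero}

In this section we solve (1.4) with the phase of Lemma 2.4, and then return to $u_c$. By (1.2), Proposition 1.1 follows from the next two propositions.

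\hd{Proposition 4.1.} {\it There exists $T=T(a)\in(0,T_0]$ such that (1.4) has a unique regular solution on $[0,T]$. Moreover every solution in $\Cc([0,T],H^\rho)$ with $\rho>1-\gamma/2$ is regular.}

\hd{Proof.} For complex $f$ with $\|f\|_Y\le1$, let $v=\U_f(\cdot,0)v_0$ and
\[ \Gamma(f)=t^{\gamma-2}G(v^*v)-V=t^{\gamma-2}(G\nu+\chi_SG\mu). \]
By (2.1) and (2.10), $t^{\gamma-2}\|\chi_SG\mu\|_B\lesssim a^2t^{\eta-1}$. By (2.1) and (3.10), the contribution of $t^{\gamma-2}G\nu$ to the term $\tau_j=\tau$ of (1.7) is at most
\[ Ca^2\tau^{\gamma-1}\Big(\tau^{2\alpha}\sum_{k\le\tau^{-1/2}}k^{\gamma-1+2\alpha}+\tau^{1/2}\sum_{k\ge\tau^{-1/2}}k^{\gamma-2\alpha}\Big)\lesssim a^2\tau^\eta. \]
The first sum converges because $2\alpha>1-\gamma$, and the second because $2\alpha>\gamma$. Thus
\[ \|\Gamma(f)\|_Y\le Ca^2T^\eta. \tag{4.1} \]

Let $\|f\|_Y\le1/2$ and $\|f'\|_Y=1$. By the Dyson series, each Littlewood--Paley block of $\Gamma(f+\zeta f')$ is holomorphic in $\zeta$. Cauchy's formula on the circle $|\zeta|=1/2$ and (4.1) bound the $Y$ norm of the derivative at $\zeta=0$ by $2Ca^2T^\eta$. Also, $\Gamma(f)$ is real when $f$ is real. If $Ca^2T^\eta\le1/4$, the map $\Gamma$ is therefore a contraction of the real ball of radius $1/2$ in $Y$. Its fixed point yields a regular solution $v$.

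Let $v'$ be another regular solution. For $T'=2^{-J}T$ with $J$ large, both $f(v)$ and $f(v')$ have norm at most $1/2$ in the space $Y$ of the interval $(0,T']$. Both are fixed points of $\Gamma$ there, so that $v=v'$ on $[0,T']$.

On $[T',T]$ we argue as usual. By the Strichartz estimates \cite{C}, applied to (1.3), $v$ and $v'$ belong to $L^2([T',T],L^p)$ with $1/p=1/2-\gamma/2n$. By the Hardy--Littlewood--Sobolev inequality,
\[ \partial_t\|v-v'\|\le t^{\gamma-2}\|(g(v)-g(v'))v\|\lesssim t^{\gamma-2}(\|v\|_p+\|v'\|_p)^2\|v-v'\|. \]
Hence $v=v'$ on $[0,T]$.

Finally let $v\in\Cc([0,T],H^\rho)$ be any solution, where we may assume $1-\gamma/2<\rho<1$. Constants now depend on $v$. The conservation law (3.2) holds for solutions continuous in $H^\rho$ with $\rho>1/2$ \cite[Lemma 2.6]{GV1}. By (2.4), $|v|^2$ is bounded in $\dot H^{2\rho-n/2}$ and $j$ is bounded in $\dot H^{2\rho-1-n/2}$. By (3.12) and Lemma 2.2, $\nu=|v|^2-\mu$ satisfies $|\nu(t)|_k\lesssim tk^{2-2\rho}$. Therefore
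\[ \|f(v)\|_B=t^{\gamma-2}\|\chi_LG\nu+\chi_SG|v|^2\|_B\lesssim t^{\rho+\gamma/2-2}, \]
and $f(v)\in Y$. \sq

\hd{Proposition 4.2.} {\it Assume in addition that $v_0\in H^\rho$ with $0\le\rho<n/2$. Then $v\in\Cc([0,T],H^\rho)$, $u_c\in\Cc((0,T],H^\rho)$ and}
\[ \|u_c(t);H^\rho\|\lesssim(1+a^2t^{\gamma-1})^\rho\|v_0;H^\rho\|. \]

\hd{Proof.} Since $v=\U_{f(v)}(\cdot,0)v_0$, Proposition 3.1 gives the continuity of $v$ and a uniform bound in $H^\rho$. The continuity of $u_c$ follows from the smoothness of $\varphi$ at positive times. In view of (2.10), it remains to show that multiplication by $e^{-i\varphi}$ has norm $O((1+\|s\|_B)^\rho)$ on $H^\rho$. For $\rho\le1$ this follows by interpolation between $L^2$ and $H^1$. One passes from $\rho-1$ to $\rho$ by the identity $\nabla(e^{-i\varphi}h)=e^{-i\varphi}(\nabla h-ish)$ and (2.2). \sq

\section{Optimality of the assumptions}

In this section we prove Propositions 1.2 and 1.3. Constants may depend on the phase and on the solutions. The proof of Proposition 1.2 uses only that $f(v)\in L^1((0,T),B)$.

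We begin with two observations. Let $\varphi$ be admissible, let $f\in L^1((0,T),B)$ be real, and let $w=\U_f(\cdot,0)h$ with $h\in H^1$. By (3.2), for a real smooth bounded function $\psi_t(x)$,
\[ \big|\partial_t\|\psi_tw\|\big|\le\|(\partial_t\psi_t+\nabla\psi_t\cdot(-i\nabla-s))w\|. \tag{5.1} \]
If $\psi_t$ is transported, in the sense that $\partial_t\psi_t=s\cdot\nabla\psi_t$, Proposition 3.1 then gives
\[ \big|\,\|\psi_tw(t)\|-\|\psi_0h\|\,\big|\lesssim t\,\|\nabla\psi_0\|_\infty\|\nabla h\|. \tag{5.2} \]
Secondly, for $\kappa\ne0$ we can write $\chi(|x|)=G\chi^\sharp$, where $\chi^\sharp$ is a multiple of $\omega^{n-\gamma}\chi(|\cdot|)$. One has $\chi^\sharp=O(\langle x\rangle^{\gamma-2n})$. Since $n-\gamma>2$, the function $\langle x\rangle^2\chi^\sharp$ is integrable, and the moments of $\chi^\sharp$ of orders $0$ and $1$ vanish.

\hd{Proof of Proposition 1.2.} \underline{Part (1)}. Let $\beta=(1-\gamma)/2$, $M_j=2^{j^2}$ and
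\[ v_0=\chi(2|x|)\exp\Big(i\sum_{j\ge1}M_j^{-\beta}\cos M_jx_1\Big). \]
Then $v_0\in\Cc^\beta$, and $v_0$ is supported in the unit ball. Suppose that $v$ and $v'$ are regular solutions for the same phase, with data $v_0$ and $|v_0|$. Put $f=f(v)$, $f'=f(v')$ and $\psi_0=1-\chi(|x|)$. For small $t$, the transported function $\psi_t$ equals $1$ on $|x|\ge3$. By (5.2), the mass of $v'(t)$ in that region is $O(t^2)$. The two solutions have the same total mass, and
\[ \Big|\int\chi(|x|/3)(|v|^2-|v'|^2)\Big|\lesssim\|g(v)-g(v')\|_\infty=t^{2-\gamma}\|f-f'\|_\infty. \]
It follows that
\[ \int_0^Tt^{\gamma-2}\,\|v(t)\|^2_{L^2(|x|\ge6)}\,dt<\infty. \tag{5.3} \]

We contradict (5.3) by following the component of frequency $M=M_j$ as $j\to\infty$. Let $h_0$ be defined like $v_0$, with the series stopped at the index $j-1$. Then $\|\nabla h_0\|=o(M^{1-\beta})$ and
\[ v_0=h_0+h_++h_-+h_1,\qquad h_\pm=\tfrac i2M^{-\beta}e^{\pm iMx_1}h_0,\qquad\|h_1\|=o(M^{-\beta}). \]
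Let $t\le9/M$. By (5.2), $\U_f(t,0)h_0$ is $o(M^{-\beta})$ in $L^2(|x|\ge3)$.

Let $w_\pm=\U_f(\cdot,0)h_\pm$, and let $e_1$ be the first basis vector. By (2.2) and the Sobolev inequality,
\[ \|[\nabla,H_s+f]w_\pm\|\lesssim(\|\nabla s\|_B+\|f\|_B)\|\nabla w_\pm\|. \]
Here $\|\nabla w_\pm\|\lesssim M^{1-\beta}$, and the integral of the first factor over $(0,9/M)$ tends to zero. Duhamel's formula therefore gives
\[ \|(-i\nabla\mp Me_1)w_\pm(t)\|=o(M^{1-\beta}). \]
We apply (5.1) to the functions $\psi_0(x\mp tMe_1)$. This shows that the $L^2$ norm of $w_\pm(t)$ outside the ball of radius $2$ centred at $\pm tMe_1$ is $o(M^{-\beta})$. For $8\le tM\le9$ these two balls are disjoint and lie in $|x|\ge6$. Since $\|h_\pm\|=\frac12M^{-\beta}\|v_0\|$, we obtain for such $t$
\[ \|v(t)\|^2_{L^2(|x|\ge6)}\gtrsim M^{-2\beta}=M^{\gamma-1}. \]
Thus for all large $j$ the interval $(8/M_j,9/M_j)$ contributes at least a fixed positive amount to (5.3). This is a contradiction.

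\underline{Part (2)}. Let $\rho_c=1-\gamma/2$, and suppose that $v$ is a regular solution, with $f=f(v)$. We test $g(v)=t^{2-\gamma}(V+f)$ against a dilated and translated copy of $\chi^\sharp$, and expand $V$ to second order. This gives, for all $y$ and $\lambda$,
\[ \int\chi(|x-y|/\lambda)|v(t)|^2\lesssim t^{2-\gamma}\lambda^\gamma\big(\lambda^2\|\nabla^2V\|_\infty+\|f\|_\infty\big). \]
The function $t\|\nabla^2V\|_\infty+\|f\|_\infty$ is integrable. Hence, for every fixed $A$,
\[ \liminf_{t\to0}\ t^{-\rho_c}\sup_y\int_{|x-y|\le A\sqrt t}|v(t)|^2=0. \tag{5.4} \]

Now fix a small $t$ and write $v_0=h_0+h_1$ with $h_1=\chi(|x|/\sqrt t)v_0$. Then $\|h_1\|+\sqrt t\,\|\nabla h_0\|\lesssim t^{\rho_c/2}$. Apply (5.2) to $h_0$ with $\psi_0=\chi(|x|/K\sqrt t)$. For $K\ge1$ and $K\sqrt t\le1$ we get
\[ \|\psi_tv(t)\|\ge\|\psi_0v_0\|-Ct^{\rho_c/2}\ge(cK^{\rho_c}-C)\,t^{\rho_c/2}, \]
with $c>0$ and $C$ independent of $K$. The flow of $s$ is uniformly Lipschitz, so that $\psi_t$ is supported in a ball of radius $O(K\sqrt t)$. For $K$ large this contradicts (5.4). \sq

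The last proof rests on a transfer between kinetic and potential energy for a concentrated profile, as in the results on loss of regularity for supercritical Schr\"odinger equations \cite{AC}.

\hd{Proof of Proposition 1.3.} Let $p=2n/(n-2\rho)$. For positive integers $R$ and $1/T$, let $\mathcal F=\mathcal F(R,T)$ be the set of $v_0\in H^\rho$ for which (1.3) has a solution $w\in\Cc((0,T],L^2)$ with
\[ \|w(T);H^\rho\|\le R,\qquad\sup_t\|w(t)\|_p\le R,\qquad|w(t)|^2\to|v_0|^2\ \text{ in }\mathcal D'\text{ as }t\to0. \]
By the Sobolev inequality, every $v_0$ which admits $T$, $u_c$ and $\varphi$ as in the statement lies in one of these countably many sets. It suffices to show that each of them is closed and has empty interior. From now on, constants are uniform over $\mathcal F$.

\underline{Step 1: weak closedness}. Since $2\rho>1+\gamma$, the functions $g(w)$ and $\nabla g(w)$ are uniformly bounded. The unitary propagator $\mathcal W(t,T)$ associated with the potential $t^{\gamma-2}g(w)$ therefore has norm $O(t^{\gamma-1})$ on $H^1$. By interpolation,
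\[ \|w(t);H^\sigma\|\lesssim t^{\sigma(\gamma-1)}\qquad(0\le\sigma\le\rho). \tag{5.5} \]
The local conservation of mass and (5.5) with $\sigma=1/2$ give, for $\psi\in\Cc_0^\infty$,
\[ \Big|\int\psi\,(|w(t)|^2-|v_0|^2)\Big|\lesssim t^\gamma(\|\nabla\psi\|_\infty+\|\nabla^2\psi\|_\infty). \tag{5.6} \]
In particular $\|w(t)\|=\|v_0\|$, so that the densities converge against all bounded continuous functions.

Take a sequence in $\mathcal F$ which converges weakly in $H^\rho$. By (5.5) and Ascoli's theorem, a subsequence of the associated solutions converges in $L^2_{loc}$, locally uniformly on $(0,T]$. The potentials converge pointwise and boundedly, so that the limit solves (1.3). It is continuous in $L^2$ by Duhamel's formula, and it inherits the bounds by $R$ and (5.6). Thus $\mathcal F$ is weakly sequentially closed.

Suppose that $\mathcal F$ contains a ball centred at $v_*$. Since $\mathcal F$ is translation invariant, it contains $v_*(\cdot+y)+h$ for all $y$ and all small $h\in H^\rho$. Letting $|y|\to\infty$, we see that it contains all small $h$. In particular, for some fixed $c>0$ and all $N\ge1$, it contains
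\[ h=cN^{n/2-\rho}\chi(N|x|),\qquad m\equiv\|h\|^2\sim N^{-2\rho}. \]
Let $w$ be an associated solution.

\underline{Step 2: the energy of $w$}. Let $J(t)=x+it\nabla=U(t)xU(-t)$. For $1\le l\le n$, consider the self-adjoint operators
\[ \mathcal J_l(t)=\mathcal W(T,t)J_l(t)\mathcal W(t,T). \]
Their time derivative is a bounded operator of norm $t^{\gamma-1}\|\partial_lg(w)\|_\infty$, which is integrable. They therefore have a common domain, and there is a self-adjoint operator $\mathcal J_l(0)$ on that domain with $\|\mathcal J_l(t)-\mathcal J_l(0)\|\to0$.

The operator $e^{i\xi J_l(t)}$ is the product of $e^{i\xi x_l}$, a translation by $\xi t$, and a scalar tending to $1$. By (5.5), the translation changes $w(t)$ by $O(t^{\rho\gamma})$ in $L^2$ for fixed $\xi$. Hence
\[ \langle w(T),e^{i\xi\mathcal J_l(0)}w(T)\rangle=\lim_{t\to0}\langle w(t),e^{i\xi J_l(t)}w(t)\rangle=\int e^{i\xi x_l}|h|^2. \]
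By the spectral theorem, $w(T)$ lies in the common domain and $\|J(t)w(t)\|\to\|xh\|$ as $t\to0$. By (1.2), the corresponding solution of (1.1) is then an $H^1$ solution, and its energy is conserved \cite{C}. In terms of $w$ this reads
\[ \|J(t)w(t)\|^2+t^\gamma\int g(w)|w|^2=\|xh\|^2\le4mN^{-2}. \tag{5.7} \]

\underline{Step 3: conclusion}. Both terms on the left of (5.7) are nonnegative. Thus $U(-T)w(T)$ is bounded in $H^\rho\cap FH^\rho$, uniformly in $N$. That space is preserved by $U(T)$, so that $\||x|^\rho w(T)\|\le C$. Since $m\sim N^{-2\rho}$, at least half of the mass of $w(T)$ lies in a ball of radius $O(N)$. Hence
\[ \int g(w(T))|w(T)|^2\gtrsim m^2N^{-\gamma}. \]
By (5.7) this gives $N^{-2\rho-\gamma}\lesssim N^{-2}$. This is false for large $N$, because $\rho<1-\gamma/2$. Thus $\mathcal F$ has empty interior. \sq

\end{document}
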